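\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}^2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\HH}{H}

\theoremstyle{plain}
\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\title{Cubics and the Strong Lefschetz Property in height three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13E10, 13C40, 14J60, 14M10}
\keywords{Strong Lefschetz property, Complete intersections, Rank 2 vector bundles, Jumping lines}

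\begin{document}

\begin{abstract}
Every Artinian complete intersection in characteristic zero is conjectured to have the \emph{Strong Lefschetz Property}: all powers of a general linear form $\ell$ should act with maximal rank. In three variables this is known for $\ell$ and for $\ell^2$.

We prove two further cases, with no generality assumption on the algebra. First, $\kk[x,y,z]/(f_1,f_2,f_3)$ has the full Strong Lefschetz Property as soon as one of the $f_i$ has degree at most $3$, whatever the other two degrees are. Second, $\ell^3$ acts with maximal rank on every complete intersection of height $3$, and more generally on the first cohomology module of every rank $2$ vector bundle over $\PP^2$.

In both proofs, a failure of maximal rank produces a rational tensor on the dual plane, and a study of its poles shows that it cannot exist. The conjecture itself remains open.
\end{abstract}

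\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a graded Artinian algebra and $\ell$ a general linear form. One says that $A$ has the \emph{Strong Lefschetz Property (SLP) at range $k$} if $\times\ell^k:[A]_i\to[A]_{i+k}$ has maximal rank for all $i$. The case $k=1$ is the \emph{Weak Lefschetz Property (WLP)}, and $A$ has the SLP if the condition holds at every range.

In characteristic zero, monomial complete intersections have the SLP \cite{St,Wa,RRR}, and so do general complete intersections. Whether all complete intersections have it is a central question of the subject \cite[Question 3.1]{MN}, and it is open already in three variables. There, Harima--Migliore--Nagel--Watanabe \cite{HMNW} deduced the WLP from the Grauert--M\"ulich Theorem, and Failla--Flores--Peterson \cite{FFP} extended their result to the modules $\HH^1_*(\PP^2,\E)$, where $\E$ is any rank $2$ bundle. Marangone \cite{Ma} proved the SLP at range $2$ for the same modules, using Hulek's theorem on jumping lines of the second kind \cite{Hu}.

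The full SLP is known under additional hypotheses. It passes to finite free extensions \cite{HW}, and it holds for height $3$ Gorenstein algebras of small socle degree \cite{BMMNZ} or of Sperner number at most $6$ \cite{AAISY}. In more variables, \cite{BMMN} gives the WLP in a range of degrees.

Our first result settles the conjecture for all complete intersections of a two-parameter family of types.

\begin{teo*}[\ref{cubic}]
Every Artinian complete intersection $\kk[x,y,z]/(f,g,h)$ with $\deg f\leq 3$ has the Strong Lefschetz Property.
\end{teo*}

The curve $f=0$ may be singular, reducible or non-reduced. The second result has no restriction on the degrees.

\begin{teo*}[\ref{range3}]
For every rank $2$ vector bundle $\E$ over $\PP^2$, the module $\HH^1_*(\PP^2,\E)$ has the Strong Lefschetz Property at range $3$. In particular, so does every Artinian complete intersection of height $3$.
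\end{teo*}

Together they say that $\times\ell^k$ has maximal rank on $\kk[x,y,z]/(f,g,h)$ whenever one of the four forms $f,g,h,\ell^k$ has degree at most $3$. We do not prove the conjecture when all four degrees are larger.

The sections are arranged as follows. In \textbf{\S 2} we reduce both theorems to injectivity statements and list the results we quote.

In \textbf{\S 3} we prove Theorem \ref{cubic}. We differentiate a relation $Pg+Qh\equiv\ell^ku \pmod f$ with respect to the coefficients of $\ell$. On a cubic curve, the Wronskian of $P$ and $Q$ is governed by a single rational $1$-form on the dual plane. We show that this form is logarithmic, and then integrate the relation. Differentiating along the family of linear forms is an old idea. It underlies the Grauert--M\"ulich Theorem and the proof of the Gordan--Noether Theorem in \cite{BFP}. A determinant of syzygy coefficients, without derivatives, plays a related role in \cite{BMMN}.

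In \textbf{\S 4} we attach a connection on the dual plane to a semistable bundle with $c_1=0$. This is a planar form of Ward's construction \cite{Ward}. A failure at range $3$ makes its curvature nilpotent and yields a non-zero rational section $\eta$ of $\Omega^1\otimes\Omega^2$.

In \textbf{\S 5} we prove that $\eta$ has no poles, which is impossible on a projective plane. The input is that a second order equation has trivial monodromy along every general line. Conditions of this kind are familiar from \cite{DG}.

In \textbf{\S 6} we collect consequences, among them the SLP for all height $3$ complete intersections of socle degree at most $8$, and we describe the first case left open.

\section{The generic linear form}

This section fixes the notation. Let $\kk$ be algebraically closed of characteristic $0$ and let $R=\kk[x,y,z]$. Our data are always defined over a finitely generated field, and ranks are unchanged by field extension, so in the proofs we take $\kk=\CC$.

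Let $\E$ be a rank $2$ vector bundle over $\PP^2$, and set
$$M=\HH^1_*(\PP^2,\E),\qquad e=-3-c_1(\E).$$
By Serre duality, $[M]_i$ and $[M]_{e-i}$ are dual, compatibly with multiplication by forms. If $\E$ is the syzygy bundle of a complete intersection $A=R/(f,g,h)$, then $M\cong A$ and $e=\deg f+\deg g+\deg h-3$ is the socle degree.

\begin{df}
We say that $M$ satisfies $(I_k)$ if, for a general $\ell$, the map $\times\ell^k:[M]_i\to[M]_{i+k}$ is injective whenever $2i+k\leq e$.
\end{df}

By duality, $(I_k)$ implies the SLP at range $k$. The converse holds because the Hilbert function of $M$ is symmetric and unimodal, as follows from part (1) below.

\begin{teo}\label{known}
The following statements are known.
\begin{enumerate}
\item $M$ satisfies $(I_1)$ \cite{HMNW,FFP} and $(I_2)$ \cite[Proposition 4.1]{Ma}.
\item If $\E$ is semistable and $c_1(\E)=0$, then $\E$ is trivial on a general line (Grauert--M\"ulich, see \cite{OSS}).
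\item Artinian complete intersections in at most two variables have the SLP, and so does a tensor product of two complete intersections with the SLP \cite{HMNW,Wa,book}.
\end{enumerate}
\end{teo}

We also need a standard degeneration (compare \cite{HW}).

\begin{lemma}\label{degen}
Let $T=\kk[x_1,\dots,x_n,t]/(t^k,F_1,\dots,F_n)$ be an Artinian complete intersection and let $A=T/(t)$. If $A\otimes\kk[t]/(t^k)$ has the WLP, respectively the SLP, then so does $T$.
\end{lemma}
\begin{proof}
Replace $t$ by $\ep t$ in the $F_j$. This gives a family of complete intersections of the same type, isomorphic to $T$ for $\ep\neq0$ and equal to $A\otimes\kk[t]/(t^k)$ for $\ep=0$. Maximal rank is an open condition.
\end{proof}

From now on $K=\CC(a,b)$ is the function field of the dual plane $\Pd$, and
$$\ell=z+ax+by$$
is the generic linear form, defining the generic line $L$. The rank of $\times\ell^k$ over $K$ is its rank for a general linear form. The differential $d$ acts on $a$ and $b$ and treats $x,y,z$ as constants, so $d\ell=x\,da+y\,db$. For $p\in\PP^2$ we write $\Gamma_p\subset\Pd$ for the pencil of lines through $p$. Every line of $\Pd$ has this form.

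\section{Complete intersections containing a cubic}

The whole section is devoted to the following result.

\begin{teo}\label{cubic}
Every Artinian complete intersection $A=R/(f,g,h)$ with $\deg f\leq3$ has the Strong Lefschetz Property.
\end{teo}

If $f$ is the cube of a linear form, this follows from Lemma \ref{degen} and Theorem \ref{known}(3). We exclude that case, and prove $(I_k)$ for all $k\geq1$ by induction on $\deg f$.

Let $C$ be the curve $f=0$. By a \emph{component} we mean a reduced irreducible component of $C$. If $C$ is a cubic made of concurrent lines, their common point is unique, and we choose coordinates in which it is $[0:0:1]$.

Put $B=K[x,y,z]/(f)$ and suppose that $(I_k)$ fails. Then there are forms $u,P,Q\in B$ with
\begin{equation}\label{rel}
Pg+Qh=\ell^ku,\qquad u\notin(g,h),\qquad \deg u=i,\qquad 2i+k\leq e.
\end{equation}
Two facts will be used repeatedly. A regular section of $\OO_C(j)$ is a form of degree $j$, and the same holds on each component. Also, $B/(\ell^j)$ is Cohen--Macaulay of dimension one for $j\geq1$, so an element of it killed by $g$ and $h$ is zero.

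\begin{lemma}\label{comp}
For every irreducible factor $f_1$ of $f$ we have $u\notin(f_1,g,h)$.
\end{lemma}
\begin{proof}
This is clear if $f$ is irreducible. Otherwise write $f=f_1f_2$ and suppose $u\equiv f_1u_1$ modulo $(g,h)$. Since $f_1$ is a non-zerodivisor modulo $(g,h)$, we get $\ell^ku_1\in(f_2,g,h)$. The socle degree of $R/(f_2,g,h)$ is $e-\deg f_1\geq2\deg u_1+k$. By induction $u_1\in(f_2,g,h)$, so $u\in(f,g,h)$, against \eqref{rel}.
\end{proof}

\subsection{The Wronskian}
Set $\omega=Q\,dP-P\,dQ$. For $v=Pg+Qh$ we have $g\omega=Q\,dv-v\,dQ$ and $h\omega=v\,dP-P\,dv$. Hence \eqref{rel} gives
\begin{equation}\label{wr}
\begin{aligned}
g\omega&=\ell^{k-1}\big(kuQ\,d\ell+\ell(Q\,du-u\,dQ)\big),\\
-h\omega&=\ell^{k-1}\big(kuP\,d\ell+\ell(P\,du-u\,dP)\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{shape}
We have $\deg f=3$ and
$$\omega=\ell^{k-1}(\alpha\,d\ell+\ell\beta),$$
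where $\alpha\in K$ and $\beta\in K\,da+K\,db$ are not both zero.
\end{lemma}
\begin{proof}
Suppose first that $\omega=0$, and restrict to a component $C_1=\{f_1=0\}$. There $u\neq0$ by Lemma \ref{comp}, so $(P,Q)\neq0$. The ratio $(P:Q)$ has zero differential. Thus $(P,Q)=\phi\,(P_0,Q_0)$, where $P_0,Q_0$ are forms over $\CC$ and $\phi$ is a ratio of forms. Then $\ell^ku=\phi\,(P_0g+Q_0h)$. The non-zero form $P_0g+Q_0h$ is defined over $\CC$, so it does not vanish at any point of $L\cap C_1$. Therefore $\phi/\ell^k$ is regular at these points, and $\ell^k$ divides $P$ and $Q$ modulo $f_1$. This gives $u\in(f_1,g,h)$, a contradiction. So $\omega\neq0$.

By \eqref{wr} we can write $\omega=\ell^{k-1}(\mu_1\,da+\mu_2\,db)$, and $y\mu_1-x\mu_2\in(\ell)$. Moreover
$$\deg\mu_j=2(i+k)-\deg g-\deg h-(k-1)\leq\deg f-2.$$
So $y\mu_1-x\mu_2$ has degree less than $\deg f$, and it vanishes already in $K[x,y,z]/(\ell)=K[x,y]$. As $\omega\neq0$, this forces $\deg\mu_j=1$, $\deg f=3$ and $(\mu_1,\mu_2)\equiv\alpha\,(x,y)$ modulo $\ell$ for some $\alpha\in K$.
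\end{proof}

This proves the theorem for $\deg f\leq2$. For $\deg f=3$, comparing Lemma \ref{shape} with \eqref{wr} gives
\begin{equation}\label{onL}
kuQ\equiv\alpha g,\qquad kuP\equiv-\alpha h\pmod{\ell}.
\end{equation}
The identity $2\,dv\wedge\omega=v\,d\omega$ holds for $v=P$ and $v=Q$, hence also for $v=\ell^ku$. After cancelling powers of $\ell$, it reads
\begin{align}
2\,dv\wedge(\alpha\,d\ell+\ell\beta)&=v\,\big((d\alpha-k\beta)\wedge d\ell+\ell\,d\beta\big)\qquad(v=P,Q),\label{pdeP}\\
2\,du\wedge(\alpha\,d\ell+\ell\beta)&=u\,\big((d\alpha+k\beta)\wedge d\ell+\ell\,d\beta\big).\label{pdeu}
\end{align}
Multiplying $(P,Q,u)$ by $\lambda\in K^*$ multiplies $\alpha$ and $\beta$ by $\lambda^2$. So the $1$-form $\gamma=\beta/\alpha$ does not depend on this scaling, and we now study its poles.

\begin{lemma}\label{invariant}
We have $\alpha\neq0$. If $\gamma$ has a pole along an irreducible curve $\{t=0\}$ in the $(a,b)$-plane, then its leading coefficient along this curve is a multiple of $dt$.
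\end{lemma}
\begin{proof}
If either claim fails, there are an irreducible curve $\Gamma=\{t=0\}$ and an integer $N$ with $(\alpha,\beta)=t^N(\alpha_0,\beta_0)$, where $\alpha_0,\beta_0$ are regular along $\Gamma$ and
$$\alpha_0=0,\qquad dt\wedge\beta_0\neq0\qquad\text{on }\Gamma.$$
(If $\alpha=0$, take a general line for $\Gamma$.) Scale so that $(P,Q)$ is regular and non-zero along $\Gamma$. A general member of $\Gamma$ is not a component of $C$, so $\ell$ remains a non-zerodivisor modulo $t$, and $u$ is regular along $\Gamma$ as well. The coefficient of $t^{N-1}$ in \eqref{pdeP} is $0$ on the left and $Nv\ell\,dt\wedge\beta_0$ on the right. Hence $N=0$.

Now specialize $L$ to a general member of $\Gamma$, and let $Y=L\cap C$, a scheme of length $3$. Define linear forms $m_\pm$ by
$$m_\pm\,da\wedge db=(d\alpha\mp k\beta)\wedge d\ell.$$
On $\Gamma$, the form $d\alpha$ is a multiple of $dt$ and $\beta$ is not, so $m_+$ and $m_-$ are non-zero on $L$. By \eqref{pdeP} and \eqref{pdeu},
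$$Pm_+=Qm_+=um_-=0\qquad\text{on }Y.$$
The quadric $m_+m_-$ cannot vanish on $Y$. Therefore there is a point $p\in Y$ at which $P$, $Q$ and $u$ all vanish.

Say $g(p)\neq0$; the case $h(p)\neq0$ is symmetric. Let $\partial$ be a non-zero tangent vector to $\Gamma$ at $L$, so that $\beta(\partial)\neq0$. By \eqref{wr},
$$\ell\,\big(g\beta(\partial)-Q\,\partial u+u\,\partial Q\big)=kuQ\,\partial\ell,$$
and the factor in parentheses is a unit at $p$. So $\ell$ lies in the square of the maximal ideal $\mm_p$ of $\OO_{C,p}$. This means that $C$ is smooth at $p$ and tangent to $L$. Then $\Gamma$ is the dual curve of a non-linear component, so $(\partial\ell)(p)=0$, and the same equation gives $\ell\in\mm_p^3$. But a general tangent line is not a flex line.
\end{proof}

\begin{lemma}\label{closed}
There is $\chi\in K^*$ with $k\gamma=d\log\chi$.
\end{lemma}
\begin{proof}
Let $p$ be a general point of a component. By \eqref{onL}, the function $u(p)$ is not identically zero on $\Gamma_p$. Evaluating \eqref{pdeu} at $p$, we find that $2\alpha\,du(p)-u(p)(d\alpha+k\beta)$ restricts to zero on $\Gamma_p=\{\ell(p)=0\}$. In other words,
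\begin{equation}\label{pencil}
k\gamma=d\log\big(u(p)^2/\alpha\big)\qquad\text{on }\Gamma_p.
\end{equation}

Let $\Gamma=\{t=0\}$ be a polar curve of $\gamma$ in the $(a,b)$-plane, $L$ a general member of $\Gamma$, and $\partial$ a non-zero tangent vector there. We claim that $L\cap C$ contains a point $p$ with $(\partial\ell)(p)\neq0$. If not, $L\cap C$ is supported at the unique zero of $\partial\ell$ on $L$. If this point is independent of $L$, then $C$ is a union of lines through it. It is then $[0:0:1]$, which does not lie on $L$. If it moves, it describes a non-linear component with general tangent line $L$. The intersection multiplicity is then $2$ rather than $3$. This proves the claim.

Such a point $p$ moves with $L$, so it is a general point of a component. Also $\Gamma_p$ is transversal to $\Gamma$ at $L$. By Lemma \ref{invariant} and \eqref{pencil}, the form $k\gamma$ has a simple pole along $\Gamma$ with integer residue at a general point. Hence $k\gamma-n\,dt/t$ is regular along $\Gamma$ for some integer $n$.

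It follows that $k\gamma-d\log\chi$ has polynomial coefficients for a suitable $\chi\in K^*$. By \eqref{pencil}, its restriction to a general affine line $\Gamma_p$ is both polynomial and a logarithmic differential, so it is zero. Since $C$ is not a triple line, at least two such lines pass through a general point of the plane. Hence $k\gamma-d\log\chi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{cubic}}
By Lemma \ref{closed} we have $\omega=\alpha\ell^k\,d\log(\chi^{1/k}\ell)$. Pass to a finite extension $K'$ of $K$, replace $\ell$ by $\chi^{1/k}\ell$, and rescale $(P,Q)$ and $u$. We may then assume that \eqref{rel} holds and
$$\omega=\ell^{k-1}d\ell.$$
Formulas \eqref{onL}--\eqref{pdeu} now hold with $\alpha=1$ and $\beta=0$. In particular, $dv\wedge d\ell=0$ for $v=P,Q,u$.

The linear forms $\ell$, $\ell_a=\partial\ell/\partial a$ and $\ell_b=\partial\ell/\partial b$ are independent. Let $\pi\in\PP^2(K')$ be the common zero of $\ell_a$ and $\ell_b$, so that $\pi\notin L$. If $v$ is a rational section of some $\OO_C(j)$ with $dv\wedge d\ell=0$, we define $v'$ by
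$$dv=v'\,d\ell.$$
Then $v'$ has degree $j-1$, and it is regular wherever $v$ is, except possibly at $\pi$. Also $dv'\wedge d\ell=0$, so the operation can be repeated.

\emph{Case 1: some component $C_1=\{f_1=0\}$ does not contain $\pi$.}
On $C_1$ the operation $v\mapsto v'$ takes forms to forms of smaller degree. By induction on the degree,
$$P=\sum P_j\ell^j,\qquad Q=\sum Q_j\ell^j,\qquad u=\sum u_j\ell^j$$
on $C_1$, with coefficients in $R/(f_1)$. Since $d\ell\neq0$, the element $\ell$ is transcendental over $R/(f_1)$. So \eqref{rel} gives $u_j=P_{j+k}\,g+Q_{j+k}\,h$ for all $j$, contradicting Lemma \ref{comp}.

\emph{Case 2: every component contains $\pi$.}
Write $s=(P,Q)$ and $s\wedge(\tilde P,\tilde Q)=Q\tilde P-P\tilde Q$, so that $s\wedge s'=\ell^{k-1}$. This equation and \eqref{onL} show that $s$ has no zeros on $C\setminus\{\pi\}$. Differentiating it, we obtain
\begin{equation}\label{ode}
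\ell s''-(k-1)s'=cs,\qquad\text{and hence}\qquad \ell u''+(k+1)u'=cu.
\end{equation}
Here $c=-\ell^{2-k}s'\wedge s''$ is a rational section of $\OO_C(-1)$. It is regular away from $\pi$ and satisfies $dc\wedge d\ell=0$. We first show that $c=0$.

\emph{Case 2.1: $\pi$ is a singular point of $C$.}
Either $C$ is reduced and has finitely many singular points, or $\pi$ is the intersection of a double line with another line. In both cases $\pi$ is defined over $\CC$, and we change coordinates so that $\pi=[0:0:1]$. The coefficient of $z$ in $\ell$ is then constant, and we may take it to be $1$. Using the other two coefficients as new parameters, we have again $\ell=z+ax+by$.

The sections $s_a=xs'$, $s_b=ys'$, $s_{aa}=x^2s''$, $s_{ab}=xys''$ and $s_{bb}=y^2s''$ are regular. So $(x,y)^2cs$ is regular by \eqref{ode}. Now $x$ and $y$ are independent in $\mm_\pi/\mm_\pi^2$, so $ys_a=xs_b$ gives $s_a(\pi)=0$. Since $s\wedge s_a=x\ell^{k-1}\notin\mm_\pi^2$, we get $s(\pi)\neq0$. Therefore $x^2c$, $xyc$, $y^2c$ are regular on $C$, that is, they are linear forms $l_1,l_2,l_3$. The relations $yl_1=xl_2$ and $yl_2=xl_3$ have degree $2$, so they hold in the polynomial ring. They force $l_1=l_2=l_3=0$, and so $c=0$.

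\emph{Case 2.2: $\pi$ is a smooth point of $C$.}
Then $C$ is integral. One of $\ell_a,\ell_b$, say $\ell_a$, is a local parameter at $\pi$. Since $\ell_a^3\,s'\wedge s''=s_a\wedge s_{aa}$ is regular, $c$ has a pole of order at most $3$ at $\pi$. Suppose $c\neq0$. As $\OO_C(-1)$ has degree $-3$, the divisor of $c$ is $-3\pi$. So $\pi$ is one of the finitely many flexes of $C$, and $c=\lambda/l$, with $l\in[R]_1$ the flex line and $\lambda\in K'$. From $d\lambda\wedge d\ell=0$ we get $\lambda\in\CC$.

Thus $c$ is a non-zero element of the fraction field $F$ of $R/(f)$. Since $du\wedge d\ell=0$, the element $u\neq0$ is algebraic over $F(\ell)$. Let $u_0\ell^r$ be the leading term of a Puiseux expansion of $u$ at $\ell=\infty$. In the second equation of \eqref{ode}, the right side has order $r$ and the left side has order at most $r-1$. This is a contradiction, so $c=0$.

\emph{End of Case 2.}
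By \eqref{ode} with $c=0$, the section $w=\ell^{k+1}u'$ satisfies $dw=0$. Suppose that $w$ has a non-zero germ at a point of $L\cap C$, and write it there as $w=\ell^nw_0$ with $n\geq1$ and $w_0\notin(\ell)$. Then $nw_0\,d\ell+\ell\,dw_0=0$. One of $\ell_a,\ell_b$ is a unit at this point, so $w_0\in(\ell)$, a contradiction. Since $L$ meets every component and $C$ has no embedded points, $w=0$.

Therefore $du=0$, and $u$ is defined over $\CC$. Its class in $A$ is killed by the $k$-th power of the generic linear form, hence by all of $[R]_k$. As $A$ is Gorenstein and $i+k\leq e$, this class is zero, contrary to \eqref{rel}. \qed

\section{A connection on the dual plane}

In this section and the next we study sections of a bundle on a triple line. Let $\E$ be semistable of rank $2$ with $c_1(\E)=0$. Let $U\subset\Pd$ be the open set of lines on which $\E$ is trivial; it is non-empty by Theorem \ref{known}(2). The spaces of sections of $\E$ on these lines form a rank $2$ bundle $\mathcal W$ over $U$. Its generic fibre is $W=\HH^0(\E_{|L})$, and the determinant gives a skew form $\wedge:W\times W\to K$.

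For a line in $U$, the restriction of $\E(-1)$ has no cohomology. So $\HH^0(\E_{|2L})\to W$ is bijective and $\HH^0(\E_{|3L})\to W$ is injective. Since $\E$ is defined over $\CC$, differentiation in $a$ and $b$ gives maps
$$\HH^0(\E_{|jL})\to\HH^0(\E_{|(j-1)L}).$$
For $j=2$ they define a connection $\nabla$ on $\mathcal W$, regular on $U$. It preserves $\wedge$, because $\HH^0(\OO_{2L})=K$. We denote its curvature by $\Phi$.

\begin{lemma}\label{conn}
The connection has the following properties.
\begin{enumerate}
\item If $s\in W$ extends to $3L$, then $\Phi s=0$.
\item For every $p\in\PP^2$, evaluation at $p$ identifies $(\mathcal W,\nabla)$ over $\Gamma_p\cap U$ with the trivial connection on the fibre $\E_p$.
\item If $s\in W$ satisfies $s\wedge\nabla s=0$, then $s\in\HH^0(\E)\otimes K$.
\item If $\Phi=0$, then $W=\HH^0(\E)\otimes K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\tilde s$ be the extension. Then $\partial_a\tilde s$ is the unique extension of $\nabla_as$ to $2L$. So $\nabla_b\nabla_as$ is the restriction of $\partial_b\partial_a\tilde s$, which is symmetric in $a$ and $b$.

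(2) Along $\Gamma_p$ we have $\ell(p)=0$, so differentiation in the direction of $\Gamma_p$ commutes with evaluation at $p$.

(3) Assume $s\neq0$. The line $Ks$ is horizontal. By (2), for a general point $p$, the line spanned by $s(p)$ in $\E_p$ does not depend on the member of $\Gamma_p$. These lines define a saturated subsheaf $\OO(n)\subset\E$, and $s$ is a section of $\OO_L(n)$. Thus $n\geq0$. Semistability gives $n=0$, and the claim follows.

(4) Fix $L_0\in U$ and a section $s_0$ of $\E$ on $L_0$. Let $s\in W$ be the section that agrees with $s_0$ at $L\cap L_0$. By (2), $s$ is obtained from $s_0$ by parallel transport along the lines of $\Pd$ through $L_0$. As $\Phi=0$, it is horizontal. Such sections span $W$, and (3) applies.
\end{proof}

Our goal is Proposition \ref{lift}, which says that every section on $3L$ is global. Until it is proved, we assume that
\begin{equation}\label{bad}
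s\in W\text{ extends to }3L,\qquad s\notin\HH^0(\E)\otimes K.
\end{equation}
By Lemma \ref{conn}, the rational $1$-form $\omega=s\wedge\nabla s$ and the curvature $\Phi$ are both non-zero. Since $\Phi$ is traceless and kills $s$, there is a non-zero rational $2$-form $\psi$ with
$$\Phi v=\psi\,(s\wedge v)\,s\qquad\text{for all }v\in W.$$
Multiplying $s$ by a function $\lambda$ multiplies $\omega$ by $\lambda^2$ and $\psi$ by $\lambda^{-2}$.

\begin{df}
We set $\eta=\omega\otimes\psi$. It is a non-zero rational section of $\Omega^1\otimes\Omega^2$ over $\Pd$, unchanged by rescaling $s$.
\end{df}

We need a local formula for $\eta$. Let $J$ be an irreducible curve in $\Pd$, or the exceptional curve of the blow-up of $\Pd$ at a point. Near a general point of $J$ the foliation $\omega=0$ is regular. So $\omega=\rho\,d\theta$, where $\rho$ is meromorphic and $\theta$ is holomorphic with $d\theta$ nowhere zero. We call $J$ \emph{invariant} if $\theta$ is constant on it, and in that case we take $J=\{\theta=0\}$.

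Recall the Schwarzian derivative $\{G,\zeta\}=(G_{\zeta\zeta}/G_\zeta)_\zeta-\frac12(G_{\zeta\zeta}/G_\zeta)^2$.

\begin{lemma}\label{normal}
There is a meromorphic function $q$ near this point of $J$ such that
$$\eta=d\theta\otimes(dq\wedge d\theta).$$
Moreover, consider a line of $\Pd$ that is general in a family covering the plane, with affine coordinate $\zeta$. Let $G$ be the ratio of the two coordinates of $s$ in a horizontal basis along this line. Then $G$ is a rational function, and
\begin{equation}\label{schw}
\{G,\zeta\}=-2q\,\theta_\zeta^2+\{\theta,\zeta\}
\end{equation}
provided that $\theta$ is not constant on the line.
\end{lemma}
\begin{proof}
Put $\sigma=\rho^{-1/2}s$, defined up to sign, and complete $\theta$ to local coordinates $(\tau,\theta)$. Then $\sigma\wedge\nabla_\tau\sigma=0$ and $\sigma\wedge\nabla_\theta\sigma=1$. Differentiate the first equation in $\theta$ and the second in $\tau$, and subtract. Since $\Phi\sigma=0$, we get $\nabla_\theta\sigma\wedge\nabla_\tau\sigma=0$. Hence $\nabla_\tau\sigma=0$, and then also $\nabla_\tau\nabla_\theta\sigma=0$.

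Next, $\sigma\wedge\nabla_\theta^2\sigma=0$, so $\nabla_\theta^2\sigma=q\sigma$. The function $q=\nabla_\theta^2\sigma\wedge\nabla_\theta\sigma$ is single-valued and meromorphic. We find
$$\Phi(\partial_\tau,\partial_\theta)\,\nabla_\theta\sigma=q_\tau\,\sigma,$$
which is the formula for $\eta$.

The function $G$ is rational by Lemma \ref{conn}(2). Along the line, the coordinates of $\sigma$ are independent solutions of $\phi_{\theta\theta}=q\phi$. So $\{G,\theta\}=-2q$, and \eqref{schw} is the chain rule.
\end{proof}

\begin{rmk}
Conversely, any functions $\theta$ and $q$ define a local connection with $\Phi\sigma=0$, through $\nabla\sigma=\sigma_1\,d\theta$ and $\nabla\sigma_1=q\sigma\,d\theta$. So the equation $\Phi s=0$ gives no contradiction near a general line. The argument below uses the rationality of $G$ at special lines.
\end{rmk}

\section{Strong Lefschetz Property at range 3}

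We keep assumption \eqref{bad} and examine the poles of $\eta$. Three elementary properties of the Schwarzian derivative are needed.
\begin{enumerate}
\item[(S1)] If a meromorphic function $G$ has local degree $n$ at $\theta=0$, then $\{G,\theta\}=\frac{1-n^2}{2\theta^2}+O(\theta^{-1})$. If $n=1$, then $\{G,\theta\}$ is holomorphic.
\item[(S2)] Two non-constant functions with the same Schwarzian derivative differ by a M\"obius transformation.
\item[(S3)] If $G(\zeta,\ep)$ is meromorphic and $G_\zeta\neq0$, then $\{G,\zeta\}$ has no pole along $\ep=0$. Indeed, the logarithmic $\zeta$-derivative of $G_\zeta$ has none.
\end{enumerate}

\begin{lemma}\label{poles}
Let $J$ be a curve in $\Pd$ or an exceptional curve, as above. If $J$ is not invariant, then $\eta$ is regular along $J$. If $J$ is invariant, there is a positive integer $n$ with
$$q=\frac{n^2-1}{4\theta^2}+O(\theta^{-1}),$$
and $\eta=\frac{d\theta}{\theta}\otimes\nu$, where the $2$-form $\nu$ is regular along $J$. For an exceptional curve, regularity is meant on the blow-up.
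\end{lemma}
\begin{proof}
\emph{Case 1: $J$ is invariant.} Through a general point of $J$ take a general line, or the strict transform of a line if $J$ is exceptional. It is transversal to $J$, so $\theta$ is a local coordinate on it. By \eqref{schw} and (S1), $q$ has a pole of order at most $2$, and the coefficient of $\theta^{-2}$ has the form $(n^2-1)/4$. This coefficient is continuous along $J$, hence constant. So $dq\wedge d\theta$ has at most a simple pole.

\emph{Case 2: $J=\{t=0\}\subset\Pd$ is not invariant.} Suppose that $q$ has a pole along $J$, with leading term $q_0t^{-m}$. On a general line through a general point of $J$, both $t$ and $\theta$ are local coordinates. Let $\kappa$ be the value of $d\theta/dt$ on the line at that point. By (S1), $m=2$ and $4q_0\kappa^2+1$ is the square of an integer. But $\kappa$ varies continuously and non-trivially with the direction of the line. So $q$ is regular, and so is $\eta$.

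\emph{Case 3: $J$ is exceptional and not invariant.} Blow up the origin, and use coordinates $a=\ep\zeta$, $b=\ep$. The curves $\ep=\text{constant}$ are lines, and $J=\{\ep=0\}$. By \eqref{schw} and (S3), $q\theta_\zeta^2$ has no pole along $J$. Since $\theta_\zeta\neq0$ on $J$, the function $q$ is regular.
\end{proof}

To exclude the remaining simple poles, we let a line approach $J$. Let $J\subset\Pd$ be invariant, with $\theta$ and $n$ as in Lemma \ref{poles}. Consider a dominant map $(\zeta,\ep)\mapsto(a,b)$, given by polynomials of degree at most one in $\zeta$. Assume that, for $\zeta$ in some disc and $\ep$ small, it lands in the domain of $\theta$, and that
$$\theta=\ep^m\big(\Theta(\zeta)+O(\ep)\big),\qquad m\geq1,\quad\Theta\text{ non-constant}.$$
Let $\Xi=\omega(\partial_\zeta)\,\psi(\partial_\zeta,\partial_\ep)$ be the corresponding component of $\eta$, and let $\Xi_0(\zeta)$ be its leading coefficient as a Laurent series in $\ep$.

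\begin{lemma}\label{exact}
For $j=0,1,2$, the function $\Xi_0\,\Theta^{jn}/(\Theta^n)_\zeta$ is the derivative of a rational function of $\zeta$.
\end{lemma}
\begin{proof}
By Lemma \ref{conn}(2), $W\otimes_K\CC(\zeta,\ep)$ has a basis that is horizontal in the direction $\zeta$. In this basis $\nabla_\zeta=\partial_\zeta$ and $\nabla_\ep=\partial_\ep+N$ for a rational matrix $N$. Hence $\Phi(\partial_\zeta,\partial_\ep)=N_\zeta$.

Write $s=(\phi_1,\phi_2)$ and $G=\phi_2/\phi_1$. Up to factors in $\CC(\ep)^*$, the entries of this matrix are the products $\psi(\partial_\zeta,\partial_\ep)\,\phi_i\phi_j$, and $\omega(\partial_\zeta)$ equals $\phi_1^2G_\zeta$. Therefore
$$\Xi\,G^j/G_\zeta\in\partial_\zeta\,\CC(\zeta,\ep)\qquad(j=0,1,2).$$
By a change of horizontal basis, we may subtract an element of $\CC(\ep)$ from $G$ and divide by a power of $\ep$. So we can assume $G=G_0(\zeta)+O(\ep)$, with $G_0$ rational and non-constant. Taking leading coefficients in $\ep$ shows that each $\Xi_0\,G_0^j/(G_0)_\zeta$ is the derivative of a rational function.

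Now let $\ep\to0$ in \eqref{schw}. By Lemma \ref{poles},
$$\{G_0,\zeta\}=\frac{1-n^2}{2}\Big(\frac{\Theta_\zeta}{\Theta}\Big)^2+\{\Theta,\zeta\}=\{\Theta^n,\zeta\}.$$
By (S2), $\Theta^n$ is a M\"obius transform of $G_0$. Such a transform does not change the span of the three functions $G_0^j/(G_0)_\zeta$.
\end{proof}

\begin{prop}\label{lift}
Let $\E$ be a semistable rank $2$ bundle over $\PP^2$ with $c_1(\E)=0$. For a general line $L$, the restriction $\HH^0(\E)\to\HH^0(\E_{|3L})$ is surjective.
\end{prop}
\begin{proof}
Since $\HH^0(\E_{|3L})$ injects into $W$, it suffices to rule out \eqref{bad}. The bundle $\Omega^1\otimes\Omega^2\cong\Omega^1(-3)$ has no global sections, so $\eta$ has a pole along some curve $J\subset\Pd$. By Lemma \ref{poles}, $J$ is invariant and locally
$$\eta=\frac{d\theta}{\theta}\otimes r\,da\wedge db,$$
with $r$ holomorphic and not identically zero on $J$. The restriction of $r\,da\wedge db$ to $J$ is the residue of $\eta$. It is a non-zero rational section of $\Omega^2_{\Pd}|_J$, independent of all choices.

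\emph{Step 1: $J$ is a line.} Otherwise choose affine coordinates centred at a general point of $J$, in which $J$ has equation $b=a^2+O(a^3)$. Apply Lemma \ref{exact} to the lines $a=\ep\zeta$, $b=\ep^2$. Here $\Theta$ is a non-zero multiple of $1-\zeta^2$, and $\Xi_0=2r(0,0)\,\Theta_\zeta/\Theta$. For $j=0$, the lemma says that $(1-\zeta^2)^{-n}$ is the derivative of a rational function. This is false, since its residue at $\zeta=1$ is $\pm\binom{2n-2}{n-1}2^{1-2n}$.

So all polar curves of $\eta$ are lines, and the poles are simple. Choose coordinates with $J=\{b=0\}$, such that the residue of $\eta$ is regular at the point at infinity of $J$. Let $r_0(a)=r(a,0)$, a rational function.

\emph{Step 2: all residues of $r_0$ vanish.} Near a general point of $J$ we have $\theta=b\,\theta_1(a)+O(b^2)$. Apply Lemma \ref{exact} to the lines $a=\zeta$, $b=\ep(\zeta-\zeta_0)$, with $\zeta_0$ general. Here
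$$\Theta=(\zeta-\zeta_0)\,\theta_1(\zeta),\qquad\Xi_0=(\zeta-\zeta_0)\,r_0(\zeta)\,\Theta_\zeta/\Theta.$$
For $j=1$, we find that $(\zeta-\zeta_0)\,r_0(\zeta)$ has no residues. Subtracting the statements for two values of $\zeta_0$, we see that $r_0$ has none either.

\emph{Step 3: the poles of $r_0$ are at most simple.} After a translation it is enough to consider $a=0$. Write $\eta=(\eta_1\,da+\eta_2\,db)\otimes da\wedge db$, so that $r_0=(b\eta_2)|_{b=0}$. Blow up the origin, with coordinates $a=\ep\zeta$, $b=\ep$. By Lemma \ref{poles}, $\eta$ is a combination of
$$d\zeta\otimes(d\zeta\wedge d\ep)\qquad\text{and}\qquad\frac{d\ep}{\ep}\otimes(d\zeta\wedge d\ep),$$
with coefficients regular along $\ep=0$. We have $d\zeta=(da-\zeta\,db)/\ep$ and $d\zeta\wedge d\ep=da\wedge db/\ep$. So $\eta_2$ has order at least $-2$ along the exceptional curve.

By Step 1, $b\eta_2=H/\Delta$, where $H$ is a polynomial and $\Delta$ is a product of equations of lines different from $J$. The bound just obtained says that the multiplicities at the origin satisfy $\operatorname{mult}H\geq\operatorname{mult}\Delta-1$. Restriction to $J$ preserves the multiplicity of $\Delta$ and cannot lower that of $H$. This proves Step 3.

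By Steps 2 and 3, $r_0$ has no poles. So the residue of $\eta$ is a non-zero global section of $\Omega^2_{\Pd}|_J\cong\OO_{\PP^1}(-3)$, which is absurd.
\end{proof}

\begin{teo}\label{range3}
For every rank $2$ vector bundle $\E$ over $\PP^2$, the module $M=\HH^1_*(\PP^2,\E)$ satisfies $(I_3)$. In particular, every Artinian complete intersection of height $3$ has the Strong Lefschetz Property at range $3$.
\end{teo}
\begin{proof}
If $2i+3<e$, then $\times\ell^3$ is the composition $[M]_i\to[M]_{i+1}\to[M]_{i+3}$, and both maps are injective by Theorem \ref{known}(1).

Suppose $2i+3=e$. Then $c_1(\E)$ is even, and after a twist we may assume $c_1(\E)=0$ and $i=-3$. The kernel of $\times\ell^3:\HH^1(\E(-3))\to\HH^1(\E)$ is the cokernel of $\HH^0(\E)\to\HH^0(\E_{|3L})$. If $\E$ is semistable, this cokernel is zero by Proposition \ref{lift}.

If $\E$ is unstable, there is a map $\OO(m)\to\E$ with $m>0$ that vanishes on a finite set. For a line missing this set we have
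$$0\to\OO_{3L}(m)\to\E_{|3L}\to\OO_{3L}(-m)\to0.$$
The last sheaf has no sections, and all sections of the first extend to $\PP^2$. So the cokernel is zero again.
\end{proof}

\section{Consequences and the remaining cases}

We end with some applications of Theorems \ref{cubic} and \ref{range3}.

\begin{cor}
Let $A$ be an Artinian complete intersection of height $3$ and socle degree $e$.
\begin{enumerate}
\item If $e\leq8$, then $A$ has the SLP.
\item If $e$ is odd, then $A$ has the SLP at range $4$.
\end{enumerate}
\end{cor}
\begin{proof}
If all three generators have degree at least $4$, then $e\geq9$. So (1) follows from Theorem \ref{cubic}. For $e$ odd, $2i+4\leq e$ implies $2(i+1)+3\leq e$. So $(I_4)$ follows from $(I_1)$ and $(I_3)$.
\end{proof}

\begin{cor}
Let $T=\kk[x,y,z,t]/(t^k,F_1,F_2,F_3)$ be an Artinian complete intersection. If $k\leq3$, then $T$ has the WLP. If $\deg F_1\leq3$, then $T$ has the SLP for every $k$.
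\end{cor}
\begin{proof}
By Lemma \ref{degen} we may assume $T=A[t]/(t^k)$, where $A$ has height $3$ and socle degree $e$. The second claim follows from Theorems \ref{cubic} and \ref{known}(3).

The kernel of $\times(\ell-t)$ on $[T]_j$ is isomorphic to the kernel of $\times\ell^k$ on $[A]_{j-k+1}$. For $k\leq3$ the algebra $A$ satisfies $(I_k)$, so this kernel vanishes whenever $2j+1\leq e+k-1$. Since $T$ is Gorenstein of socle degree $e+k-1$, it has the WLP.
\end{proof}

The next statement is the analogue for triple lines of Hulek's theorem on double lines \cite{Hu}.

\begin{cor}
Let $\E$ be a stable rank $2$ bundle over $\PP^2$ with $c_1(\E)=0$. The lines $L$ with $\HH^0(\E_{|3L})\neq0$ are the zeros of a non-zero form of degree $3(c_2(\E)-2)$ on $\Pd$.
\end{cor}
\begin{proof}
By stability and Riemann--Roch, $\HH^1(\E(-3))$ and $\HH^1(\E)$ both have dimension $c_2(\E)-2$. The kernel of $\times\ell^3$ between them is $\HH^0(\E_{|3L})$. The determinant of this map is non-zero by Theorem \ref{range3}.
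\end{proof}

\begin{rmk}
Both proofs use the number $3$ in an essential way. If $\deg f\geq4$, the coefficients $\alpha$ and $\beta$ in Lemma \ref{shape} become forms of positive degree. At higher ranges the same happens to $s\wedge\nabla s$. We do not know how to control the poles of the resulting tensors.

The smallest type not covered by Theorem \ref{cubic} is $(4,4,4)$, with socle degree $9$. There $\times\ell$ and $\times\ell^3$ have maximal rank by Theorems \ref{known} and \ref{range3}. The maps $\times\ell^9:[A]_0\to[A]_9$ and $\times\ell^7:[A]_1\to[A]_8$ are bijective by the Hessian criterion and the Gordan--Noether Theorem \cite{MW,BFP}. For this type, the conjecture is therefore reduced to the bijectivity of the single map $\times\ell^5:[A]_2\to[A]_7$, which we leave open.
\end{rmk}

\end{document}
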